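\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\CA}{\mathcal{CA}}
\newcommand{\FB}{\mathcal{FB}}
\newcommand{\R}{\mathcal R}
\newcommand{\eu}{\mathrm e}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tight}{\mathit{tight}}
\newcommand{\cpy}{\mathit{copy}}
\newcommand{\clr}{\mathit{clear}}
\newcommand{\vis}{\mathit{visit}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\run}[1]{\xrightarrow{#1}}
\newcommand{\runF}[1]{\xrightarrow[F]{#1}}
\newcommand{\lp}{\rightsquigarrow}

\title{Sharp Bounds for Complementation of B\"uchi Automata\\
via the Loop Technique}
\author{Claude}
\date{Autonomous unpublished manuscript}

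\begin{document}
\maketitle

\begin{abstract}
We introduce a lower bound technique that identifies the states of a complement
automaton by the loops passing through them. We use it to close the quadratic gap
between Yan's lower bound and Schewe's upper bound for B\"uchi complementation.
The worst-case blow-up for $n$ states is
$(1+O(1/n))\,(n+1)!/\big((\varphi+2)^3(\ln\varphi)^{n+2}\big)$, where $\varphi$ is
the golden ratio. If the complement may have its acceptance condition on
transitions, we determine the blow-up exactly, for every $n$. These bounds are
attained over seven letters, and up to a constant factor over two letters. We
also obtain the exact cost of complementing transition-based generalized B\"uchi
automata into transition-based B\"uchi automata.
\end{abstract}

\section{Introduction}

Language inclusion between nondeterministic B\"uchi automata, a basic task in
verification, reduces to complementation followed by an emptiness test. This has
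motivated a long study of $C(n)$, the number of states needed in the worst case
to complement a B\"uchi automaton with $n$ states.

Closure under complementation goes back to B\"uchi \cite{Buc62}. The construction
of Safra \cite{Saf88} and the lower bound of Michel \cite{Mic88} give
$C(n)=2^{\Theta(n\log n)}$. Finer estimates came from the rankings of Kupferman
and Vardi \cite{KV01} and the tight rankings of Friedgut, Kupferman and Vardi
\cite{FKV06}, whose number $\tight(n)$ is roughly $(0.76n)^n$. Yan \cite{Yan08}
proved, over seven letters, a lower bound $L(n)$ that counts the tight rankings
of $n-1$ states with one prescribed maximal rank, so $L(n)\le\tight(n-1)$. Schewe
\cite{Sch09} then gave a construction with $O(\tight(n+1))$ states. These bounds
have the same exponential growth, but are a factor $\Omega(n^2)$ apart. For
automata with acceptance on transitions, Schewe and Varghese \cite{SV14} have
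bounds within a factor $O(n)$. To our knowledge neither gap has been narrowed
since.

The quadratic gap has two sources. Schewe's automaton stores the rank of every
state, whereas Yan's argument leaves the final state unranked. It also stores an
even rank that is currently being checked, together with a set of states of that
rank, and the known lower bounds do not account for this information at all. We
show that all of it is necessary. With $\varphi=(1+\sqrt5)/2$, the result is
\begin{equation}\label{eq:main}
 C(n)=\big(1+O(1/n)\big)\,\frac{(n+1)!}{(\varphi+2)^3(\ln\varphi)^{n+2}} .
\end{equation}
Equivalently, $C(n)\sim c\,n^{3/2}(\kappa n)^n$ with $c=0.228\ldots$ and
$\kappa=1/(\eu\ln\varphi)=0.764\ldots$. In particular $C(n)=\Theta(\tight(n+1))$,
so Schewe's construction is optimal up to a constant factor.

Behind \eqref{eq:main} is an explicit number $N(n)$, with first values
$2,6,28,228$. We prove that $N(n)$ states are both necessary and sufficient when
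the complement may have final transitions. The lower bound $N(n)$ holds over
seven letters, and a lower bound $\Omega(N(n))$ holds over two. Section~\ref{sec:gen}
treats transition-based generalized B\"uchi automata, and Section~\ref{sec:sum}
collects the bounds.

\subsection*{Loops and Earlier Lower Bound Techniques}

We work with Yan's full automata and, like him, reduce the alphabet afterwards;
he traces both ideas to Sakoda and Sipser \cite{SS78}. Lowering a rank by a
detour through the only final state is also his device. The cut-and-paste
arguments of \cite{Mic88,Yan08,SV14} find one state of the complement for each
permutation, ranking or tree. Our addition is a way to find many states for the
same ranking, and to separate all of them across different rankings. On the side
of upper bounds we claim little novelty: the construction is Schewe's, counted
carefully.

\section{Basic Definitions}

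An \emph{automaton} $\A=(\Sigma,S,I,\Delta,F)$ has a finite alphabet $\Sigma$, a
finite state set $S$, initial states $I\subseteq S$ and transitions
$\Delta\subseteq S\times\Sigma\times S$. In a \emph{B\"uchi automaton} (NBW), $F$
is a set of \emph{final states}. In a \emph{transition-based B\"uchi automaton}
(tNBW), $F$ is a set of \emph{final transitions}. An infinite run from an initial
state is \emph{successful} if it meets $F$ infinitely often, and an $\omega$-word
is accepted if it has a successful run. We regard every NBW as a tNBW by calling
a transition final when it leaves a final state.

We write $p\run{w}q$ if there is a run from $p$ to $q$ over the finite word $w$,
and $p\runF{w}q$ if some such run takes a final transition. The set of
$a$-successors of $T\subseteq S$ is $\Delta(T,a)$. Let $C(n)$, respectively
$C^t(n)$, be the least number such that every NBW with $n$ states is complemented
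by an NBW, respectively a tNBW, with at most that many states. Thus
$C^t(n)\le C(n)$.

The \emph{full automaton} $\FB_n$ has a set $S_n$ of $n$ states, all initial, and
one final state $s_f$. Its letters are the binary relations on $S_n$, and
$\langle p,a,q\rangle$ is a transition iff $\langle p,q\rangle\in a$.

\begin{defn}
A \emph{ranking} of \emph{height} $m\ge1$ is a map $f:S\to\{0,\dots,2m\}$ that
takes each of the values $1,3,\dots,2m-1$. A state is \emph{odd} or \emph{even}
according to its rank. We put $\dom f=\{p\mid f(p)<2m\}$. An \emph{even class} of
$f$ is a nonempty set $f^{-1}(r)$ with $r$ even and $r<2m$. The \emph{weight} of
$f$ is $\wt(f)=\sum_X(2^{|X|}-1)$, where $X$ ranges over the even classes.
\end{defn}

These are the tight rankings of \cite{FKV06}, with rank $2m$ standing for
``undefined''. We write $\tight(n)$ for the number of rankings of $S_n$ with
$\dom f=S_n$. Let $\R_n$ be the set of all rankings of $S_n$ in which $s_f$ is
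even, and define
\[
 N(n)=2^n+\sum_{f\in\R_n}\max\{1,\wt(f)\}.
\]

\section{The Loop Technique}\label{sec:loop}

Let $\A$ be a tNBW, and let $\CA$ be a tNBW with $K$ states that complements it.
A \emph{loop} of a state $c$ of $\CA$ is a nonempty word $w$ with $c\run{w}c$.
For states $p,q$ of $\A$ we write
\[
 p\lp_c q\ \text{ if } p\run{w}q \text{ for some loop $w$ of $c$},\qquad
 p\lp^F_c q\ \text{ if } p\runF{w}q \text{ for some loop $w$ of $c$}.
\]
Loops can be concatenated. Hence $\lp_c$ is transitive, and a chain of $\lp_c$
steps containing a $\lp^F_c$ step gives $\lp^F_c$. These relations depend only on
$c$, so they can distinguish states that were found on unrelated runs.

To find states with useful loops, take a word
\[
 \alpha=u_0\,e_1^K\,u_1\,e_2^K\,u_2\cdots
\]
rejected by $\A$, with all $e_i$ nonempty, and fix a successful run of $\CA$ over
it. The $K$ copies of $e_i$ have $K+1$ boundaries, and the run is in the same
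state $c_i$ at two of them. We call the later of the two the $i$th \emph{mark}.
So a power of $e_i$ is a loop of $c_i$, and a copy of $e_i$ immediately precedes
the mark. Cutting at the marks gives $\alpha=v_0v_1v_2\cdots$, with $v_i$ starting
at mark $i$ for $i\ge1$. A state is \emph{recurrent} for $\alpha$ if it equals
$c_i$ for infinitely many $i$. All but finitely many $c_i$ are recurrent.

\begin{lem}[Insertion]\label{lem:ins}
If each $w_i$ is empty or a loop of $c_i$, then $\A$ rejects
$v_0w_1v_1w_2v_2\cdots$.
\end{lem}

\begin{proof}
Inserting cycles into a successful run of $\CA$ leaves it successful.
\end{proof}

\begin{lem}[Shortcut]\label{lem:short}
Let $p_1,\dots,p_\ell$ be states of $\A$ such that for every $i\ge1$:
\begin{description}
\item[(a)] every $p_j$ is reachable from an initial state over $v_0\cdots v_{i-1}$;
\item[(b)] $p_j\lp^F_{c_i}p_j$ for every $j$;
\item[(c)] $p_j\run{v_i}p_j$ for all but at most one $j$.
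\end{description}
Then at least $\ell$ states are recurrent for $\alpha$.
\end{lem}

\begin{proof}
Suppose there are $M<\ell$ recurrent states. Choose $i_0$ such that $c_i$ is
recurrent for all $i\ge i_0$, and for each such $i$ draw an edge labelled $v_i$
from $c_i$ to $c_{i+1}$. This graph is strongly connected. Take an edge, say the
$i$th, along which the run of $\CA$ uses a final transition, and complete it to a
cycle by a shortest path. The cycle has at most $M$ edges, so by (c) its label
$v$ satisfies $p_j\run{v}p_j$ for some $j$. By (b), $c_i$ has a loop $w$ with
$p_j\runF{w}p_j$. Now $\CA$ accepts $v_0\cdots v_{i-1}(vw)^\omega$, and by (a) so
does $\A$, a contradiction.
\end{proof}

\section{B\"uchi Complementation}

\subsection{Schewe's Construction}\label{sec:upper}

We need an exact count of states, so we give the construction in full. Let $\A$
be a tNBW with $n$ states. A pair $\langle f,g\rangle$ of rankings of equal height
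is an \emph{$a$-step} if every transition $\langle p,a,q\rangle$ satisfies
$f(p)\ge g(q)$, and is not final when $f(p)=g(q)$ is odd. For an $\omega$-word
$\alpha$, let $T_i$ be the set of states reachable from $I$ over the first $i$
letters. Let $G$ be the graph with vertices $\langle p,i\rangle$ for $p\in T_i$,
whose edges from level $i$ to level $i+1$ are the transitions over $\alpha(i)$.

\begin{lem}[\cite{KV01,FKV06}]\label{lem:rank}
If $\A$ rejects $\alpha$, then either some $T_i$ is empty, or there are rankings
$f_i$, defined for all large $i$, such that $\dom f_i=T_i$, each
$\langle f_i,f_{i+1}\rangle$ is an $\alpha(i)$-step, and no infinite path of $G$
has constant even rank. If $\A$ is an NBW, its final states are even in every
$f_i$.
\end{lem}

\begin{proof}
Put $G_0=G$. Let $G_{2j+1}$ consist of the vertices that start an infinite path
in $G_{2j}$. Let $G_{2j+2}$ consist of the vertices of $G_{2j+1}$ that start a
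path in $G_{2j+1}$ containing a final edge. Give rank $r$ to the vertices of
$G_r\setminus G_{r+1}$. Each $G_r$ is closed under predecessors, so ranks do not
increase along edges. By construction no final edge stays within an odd rank, and
no infinite path stays within an even rank.

If $G_{2j+1}$ is nonempty, it has a vertex of rank $2j+1$, since otherwise we
could chain final edges into a successful run. Every vertex of rank $2j+1$ starts
an infinite path of that rank. So this rank occurs on almost all levels, and in
an NBW it is never given to a final state. As a level has at most $n$ vertices,
there is a least $m$ with $G_{2m+1}$ empty. By K\"onig's lemma $G_{2m}$ is finite.
If $m=0$, some $T_i$ is empty. Otherwise, for large $i$, let $f_i(p)$ be the rank
of $\langle p,i\rangle$ for $p\in T_i$, and $2m$ for $p\notin T_i$.
\end{proof}

The next construction checks one even rank at a time, as in \cite{Sch09}. It
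skips empty classes, as in \cite{SV14}.

\begin{lem}\label{lem:upper}
$C^t(n)\le N(n)$ and $C(n)\le N(n)+|\R_n|$.
\end{lem}

\begin{proof}
Let $\A$ be an NBW on $S_n$. If it has no final state, one state suffices for the
complement, so assume that $s_f$ is final. The states of $\CA$ are the sets
$T\subseteq S_n$ and the pairs $\langle f,O\rangle$ with $f\in\R_n$, where $O$ is
empty or a nonempty subset of an even class of $f$. The initial state is $I$. The
final states are the set $\emptyset$ and the pairs $\langle f,\emptyset\rangle$.

On a letter $a$, a set $T$ moves to $\Delta(T,a)$ or to any
$\langle g,\emptyset\rangle$ with $\dom g=\Delta(T,a)$. A pair $\langle f,O\rangle$
moves to $\langle g,O'\rangle$ for any $a$-step $\langle f,g\rangle$, with $O'$
determined as follows. Let $r$ be the rank of the states in $O$, or $-1$ if $O$
is empty. If $\Delta(O,a)\cap g^{-1}(r)$ is nonempty, it is $O'$. Otherwise $O'$
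is the lowest even class of $g$ with rank above $r$, or $\emptyset$ if there is
none.

Suppose $\A$ rejects $\alpha$. Then $\CA$ can reach the set $\emptyset$ or follow
the rankings of Lemma~\ref{lem:rank}. In the second case, if $O$ were nonempty
from some point on, its rank would stabilize, and K\"onig's lemma would give an
infinite path of constant even rank. So $\CA$ accepts $\alpha$.

Conversely, take a successful run of $\CA$ over $\alpha$. If it stays among the
sets, $\A$ has no run over $\alpha$. Otherwise the rank along any run $\rho$ of
$\A$ stabilizes at some $r<2m$, where $m$ is the common height of the rankings.
Suppose $r$ is even, and consider a later visit of $\CA$ to a final state. From
then on the class of rank $r$ is never empty, so $O$ cannot become empty again
without first being set to this whole class. But then $O$ contains the current
state of $\rho$ forever, a contradiction. So $r$ is odd and $\rho$ is not
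successful.

This NBW has $2^n+\sum_f(1+\wt(f))\le N(n)+|\R_n|$ states. To obtain a tNBW, make
final the transitions that enter a final state. Then, whenever $g$ has an even
class, redirect all transitions entering $\langle g,\emptyset\rangle$ to
$\langle g,X\rangle$, where $X$ is the lowest even class of $g$, and delete
$\langle g,\emptyset\rangle$. Both directions of the argument still apply, with
final transitions in place of final states, and $N(n)$ states remain.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

Let $\CA$ be a tNBW with $K$ states that complements $\FB_n$. We first say how a
ranking can be read off the loops of a state.

\begin{defn}
A state $c$ of $\CA$ \emph{carries} a ranking $f$ if for all $p,q\in S_n$:
\begin{description}
\item[(C1)] if $p$ is odd, then $p\lp^F_cp$ does not hold;
\item[(C2)] if $f(p)>f(q)$ then $p\lp^F_cq$, and if $f(p)=f(q)$ is odd then
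$p\lp_cq$;
\item[(C3)] if $p$ is even, then $p\lp^F_cp$.
\end{description}
\end{defn}

\begin{lem}\label{lem:unique}
A state carries at most one ranking.
\end{lem}

\begin{proof}
Let $c$ carry $f$. By (C1) and (C3), $c$ determines the set of odd states. For odd
$p$ and arbitrary $q$ we claim that $f(p)>f(q)$ iff $p\lp^F_cq$. One direction is
(C2). For the other, if $f(q)\ge f(p)$ then $q\lp_cp$ by (C2), so $p\lp^F_cq$
would contradict (C1). Thus $c$ determines the order of the odd states. Since
every odd rank is taken, this gives their ranks and the height. The rank of an
even state is then fixed by the set of odd states above it.
\end{proof}

We now build words that force $\CA$ to have many states carrying $f$. Let
$\cpy(p,q)$ be the identity relation with the pair $\langle p,q\rangle$ added, and
let $\clr(T)$ be the identity relation on $S_n\setminus T$. Let $\sigma_p$ be the
permutation exchanging $p$ and $s_f$ (the identity if $p=s_f$), and put
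$\vis(p)=\sigma_p\sigma_p$. Over $\vis(p)$ every state returns to itself, and
exactly the runs from $p$ and from $s_f$ take a final transition.

Fix $f\in\R_n$ of height $m$, with even classes $X_1,\dots,X_\ell$. Call a word
$v$ \emph{safe} if
\begin{itemize}
\item $p\run{v}q$ implies $f(p)\ge f(q)$;
\item $p\runF{v}q$ does not hold when $f(p)=f(q)$ is odd;
\item $p\run{v}p$ for every odd $p$.
\end{itemize}
Products of safe words are safe. The letter $\cpy(p,q)$ is safe if
$f(p)\ge f(q)$, and $\vis(p)$ and $\clr(T)$ are safe if $p$ and all states of $T$
are even.

For odd $p,q$ with $f(p)>f(q)$, consider the word
\[
 \clr(\{s_f\})\;\cpy(p,s_f)\;\cpy(s_f,q)\;\clr(\{s_f\}).
\]
Its runs are the constant runs at the states other than $s_f$, and one run from
$p$ through $s_f$ to $q$. So it is safe. Let $d$ be the product of all these
words, in any order.

A \emph{cut} is a nonempty proper subset $B$ of an even class $X$. Let
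$P=\{\langle p,q\rangle\mid f(p)\ge f(q)\}$ and
$P_B=P\setminus(B\times(X\setminus B))$. Both relations are reflexive and
transitive. Define the safe words
\[
 e=\prod_{p\text{ even}}\vis(p)\prod_{\langle p,q\rangle\in P}\cpy(p,q),
 \qquad
 e_B=\prod_{p\text{ even}}\vis(p)\prod_{\langle p,q\rangle\in P_B}\cpy(p,q).
\]
Then $p\run{e}q$ iff $\langle p,q\rangle\in P$, and if $p$ is even such a run takes
a final transition. The same holds for $e_B$ and $P_B$. Finally let
\[
 \alpha_f=\clr(S_n\setminus\dom f)\,
 \big(e^K\,d\;e^K\clr(X_1)\cdots e^K\clr(X_\ell)\big)^\omega .
\]
For a cut $B\subset X$, let $\alpha_{f,B}$ be obtained by replacing the factor
$\clr(X)$ in every period with
\begin{equation}\label{eq:gadget}
 \clr(X\setminus B)\;e_B^K\;\clr(B).
\end{equation}
We place marks in all factors $e^K$ and $e_B^K$, as in Section~\ref{sec:loop}.

\begin{lem}\label{lem:carry}
The words $\alpha_f$ and $\alpha_{f,B}$ are rejected by $\FB_n$, and every state
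recurrent for one of them carries $f$.
\end{lem}

\begin{proof}
After the first letter a run is in $\dom f$. All displayed factors are safe, so
the rank of the run at their boundaries stabilizes at some $r<2m$. Suppose $r$ is
the rank of an even class $X$. No run over $\clr(X)$ starts in $X$. A run over
\eqref{eq:gadget} that keeps rank $r$ is in $B$ before $e_B^K$, hence also after
it, and so it dies. Therefore $r$ is odd, and by safety the run is not successful.

Let $c$ be recurrent. A power of $e$ or of $e_B$ is a loop of $c$. This gives (C3),
and it gives (C2) except for the final transition when $f(p)>f(q)$ are both odd.
For that case take the factor between two marks at $c$ that are more than a period
apart. It is a loop of $c$ and a product of safe words, one of which is $d$. So
$p\lp^F_cq$.

For (C1), suppose $p$ is odd and $p\runF{w}p$ for a loop $w$ of $c$. Insert $w$ at
every mark at $c$. All $v_i$ are safe, so $p\run{v_i}p$, and the new word is
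accepted by $\FB_n$. This contradicts Lemma~\ref{lem:ins}.
\end{proof}

\begin{lem}\label{lem:count}
At least $\max\{1,\wt(f)\}$ states of $\CA$ carry $f$.
\end{lem}

\begin{proof}
In each even class $X$ choose a state $s_X$, with $s_X\ne s_f$ unless
$X=\{s_f\}$. We apply Lemma~\ref{lem:short} to $\alpha_f$ and these $\ell$ states.
For (a), wait in a state of rank $2m-1$ and move to $s_X$ over the copy of $e$
preceding the mark. Condition (b) holds since $s_X\runF{e}s_X$. For (c), each
$v_i$ with $i\ge1$ consists of copies of $e$ and just one of
$d,\clr(X_1),\dots,\clr(X_\ell)$. Among the chosen states, $\clr(X)$ stops only
$s_X$, and $d$ can stop only $s_f$. So at least $\max\{1,\ell\}$ states are
recurrent for $\alpha_f$. Each such state $c$ has a power of $e$ as a loop, so
$p\lp_cq$ whenever $p$ and $q$ lie in the same even class.

Now let $B\subset X$ be a cut. We claim that some state $c_B$ recurrent for
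$\alpha_{f,B}$ has a power of $e_B$ as a loop and satisfies $p\lp_{c_B}q$ for no
$p\in B$ and $q\in X\setminus B$. Otherwise, for almost every mark $i$ lying in a
factor $e_B^K$, the state $c_i$ has a loop $w_i$ with $p_i\run{w_i}q_i$ for some
$p_i\in B$ and $q_i\in X\setminus B$. Insert these loops. We describe a successful
run of $\FB_n$ over the new word, contradicting Lemma~\ref{lem:ins}.

The run waits in a state of rank $2m-1$ until the exceptional marks have passed,
and then moves to $s_X$. Over the copy of $e$ before each later factor
\eqref{eq:gadget}, it moves from $s_X$ to $p_i$ and takes a final transition. It
keeps to $p_i$ up to the mark, goes to $q_i$ over $w_i$, and keeps to $q_i$ through
$\clr(B)$. Over the next copy of $e$ it returns to $s_X$. It keeps to $s_X$ over
all other factors; for $d$ this is possible because $|X|\ge2$ gives $s_X\neq s_f$.
This proves the claim.

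Among the pairs of states lying in a common even class, $\lp_{c_B}$ misses exactly
those in $B\times(X\setminus B)$. So the states $c_B$ differ from each other and
from the states recurrent for $\alpha_f$. All of them carry $f$ by
Lemma~\ref{lem:carry}, and their number is at least
$\max\{1,\ell\}+\sum_X(2^{|X|}-2)=\max\{1,\wt(f)\}$.
\end{proof}

\begin{lem}\label{lem:subsets}
At least $2^n$ states of $\CA$ carry no ranking.
\end{lem}

\begin{proof}
Let $e_0=\prod_{p\in S_n}\vis(p)$. For $T\subseteq S_n$, the automaton $\FB_n$ has
no run over $\clr(S_n\setminus T)\,e_0^K\,\clr(T)\,e_0^\omega$. Let $c_T$ be the
state of $\CA$ at the first mark. Then $p\lp^F_{c_T}p$ for every $p$, so by (C1)
$c_T$ carries no ranking. If $c_T=c_U$ and $p\in T\setminus U$, then $\CA$ accepts
$\clr(S_n\setminus T)\,e_0^i\,\clr(U)\,e_0^\omega$ for some $i$. But $\FB_n$
accepts this word from $p$. So the states $c_T$ are distinct.
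\end{proof}

\begin{thm}\label{thm:main}
For every $n\ge1$,
\[
 C^t(n)=N(n)\qquad\text{and}\qquad N(n)\le C(n)\le N(n)+|\R_n| .
\]
Moreover $|\R_n|=O(N(n)/n)$, and \eqref{eq:main} holds.
\end{thm}

\begin{proof}
Lemmas~\ref{lem:unique}, \ref{lem:count} and \ref{lem:subsets} give $K\ge N(n)$.
The upper bounds are Lemma~\ref{lem:upper}. The estimates for $N(n)$ and $|\R_n|$
are proved in the appendix.
\end{proof}

\subsection{Alphabet}

The lower bound survives an alphabet substitution in the manner of \cite{Yan08}
without losing a single state.

\begin{thm}\label{thm:seven}
For every $n\ge3$ there is an NBW with $n$ states over seven letters such that
every tNBW, and hence every NBW, complementing it has at least $N(n)$ states.
\end{thm}

\begin{proof}
Pick distinct $s_0,s_1\ne s_f$. Let $\Gamma$ consist of two generators of the
group of permutations fixing $s_f$, together with
\[
 \sigma_{s_0},\quad \cpy(s_0,s_1),\quad \cpy(s_0,s_f),\quad \cpy(s_f,s_0),\quad
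 \clr(\{s_f\}).
\]
Call two nonempty words equivalent if they connect the same pairs of states, and
also the same pairs by runs containing $s_f$, endpoints included. Every letter $a$
used in Section~\ref{sec:lower} is equivalent to a word $\bar a\in\Gamma^+$.
Indeed, the identity is a power of a generator, the other letters $\sigma_p$ and
$\cpy(p,q)$ are obtained by conjugation, and $\clr(\{p\})$ is equivalent to
$\sigma_p\,\clr(\{s_f\})\,\sigma_p$. Substituting $\bar a$ for $a$ does not affect
acceptance by $\FB_n$.

Take a tNBW complementing the restriction of $\FB_n$ to $\Gamma$. On the same
states, put an $a$-transition from $c$ to $c'$ if $c\run{\bar a}c'$, and make it
final if $c\runF{\bar a}c'$. The result complements $\FB_n$ on the letters used in
Section~\ref{sec:lower}, which is all that the proofs there require.
\end{proof}

With two letters we no longer imitate each operation exactly. Instead we arrange
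that the side effects are harmless for a constant proportion of the rankings.

\begin{thm}\label{thm:binary}
There are NBWs $\mathcal B_n$ with $n$ states over two letters such that every
tNBW, and hence every NBW, complementing $\mathcal B_n$ has $\Omega(N(n))$ states.
\end{thm}

\begin{proof}
\emph{The automaton.} Let $n$ be large, and choose $J\equiv1\pmod{30}$ with
$n-43\le J\le n-14$. Let $a$ be a permutation of $S_n$ that fixes $s_f$ and has
five nontrivial cycles: the \emph{ring} $(r_0\,r_1\cdots r_{J-1})$, a transposition
$\tau=(t\;t')$, a $3$-cycle through a state $x$, another through a state $y$, and
a $5$-cycle through a state $z$. The \emph{track} is
$T=S_n\setminus\{r_0,x,y,z,s_f\}$. Let $\gamma$ be a cycle through all of $T$ with
$\gamma(t)=t'$, and put
\[
 b=\gamma\cup\{\langle x,x\rangle,\langle x,y\rangle,\langle y,y\rangle,
 \langle z,s_f\rangle,\langle s_f,z\rangle\}.
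\]
Let $\mathcal B_n$ be the restriction of $\FB_n$ to $\{a,b\}$. By the Chinese
remainder theorem, each of the following is a positive power of $a$: any rotation
of the ring, $\tau$, the product of the two $3$-cycles, and the $5$-cycle. For $p$
on the ring, let $\rho_p$ be the rotation taking $p$ to $r_0$.

Place a token on every state other than $r_0$, and let the letters $a$ and $b$
move the tokens by the permutations $a$ and $\gamma\cdot(z\;s_f)$. A run follows a
token, except that at each $b$ it may jump from the token on $x$ to the token on
$y$. It takes a final transition when its token is on $s_f$, and it dies if $b$ is
read while its token is on $r_0$. The word $\beta=b^{2|T|}$ returns every token to
its place.

The permutations $\gamma$ and $\tau$ generate the symmetric group of $T$. Also
$\gamma$ has order $|T|$ and $\gamma\tau$ has order $|T|-1$, so one of $b^{|T|}$
and $(b\tau)^{|T|-1}$ fixes the track and exchanges the tokens on $z$ and $s_f$.
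Hence we can permute the track arbitrarily, with or without this exchange.
Combining this with the $3$-cycles, we can exchange the pair of tokens on $x,y$
with any pair on the track. Using the $5$-cycle, we can exchange the token on $z$,
and so also the one on $s_f$, with any token on the track. During these exchanges
$x,y$ always hold their old pair or their new pair, and only old or new occupants
of $z$ and $s_f$ ever lie on $s_f$.

\emph{Programs.} Call a ranking $f$ of height $m$ \emph{good} if
\begin{itemize}
\item $f^{-1}(0)=\{\lo\}$ and $f^{-1}(2m)=\{\hi\}$ for two states $\lo,\hi$ on the
ring;
\item $x,y,z,s_f$ are even and $f(x)>f(y)$;
\item the number $\ell(f)$ of even classes other than $\{\lo\}$ is at least $10$.
\end{itemize}
Fix a good $f$, and call the states other than $\lo,\hi$ \emph{inner}. We read
$\rho_{\lo}$ first and place the tokens afterwards. For inner $p$, the token on
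$\rho_{\lo}(p)$ is named $p$ and has rank $f(p)$. The remaining token, on
$\rho_{\lo}(\hi)$, is named $*$.

We use three \emph{instructions} on tokens: $\cpy(p,q)$ allows a jump from $p$ to
$q\ne p$; $\vis(p)$ makes the run following $p$ take a final transition; and
$\clr(p)$ ends the runs following $p$. Each is implemented by a word that returns
all tokens to their places and has only two kinds of \emph{side effects}: possible
jumps between inner tokens that strictly lower the rank, and final transitions on
even inner tokens.

To see this, choose four inner tokens on the track that lie in different even
classes and are not operands. They exist since $\ell(f)\ge10$. Exchange them onto
$x,y,z,s_f$, with a higher rank on $x$ than on $y$. The operands are now on the
track. For $\cpy(p,q)$, exchange $p,q$ onto $x,y$ and read $\beta$. For $\vis(p)$,
exchange $p$ onto $z$ and read $\beta$. For $\clr(p)$, move $p$ to $r_1$ and read
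$\rho_{r_1}\beta\rho_{r_1}^{-1}$. Then undo all moves in reverse order.

For a sequence $\Pi$ of instructions, implemented in this way, put
\[
 [\Pi]=\rho_{\lo}\;\beta\;\Pi\;\pi\;\beta\;\rho_{\hi}^{-1}.
\]
Here $\pi$ is a word that moves each inner token $p$ to $\rho_{\hi}(p)$ and $*$ to
$\rho_{\hi}(\lo)$. It exists because this only permutes ring states other than
$r_0$. The words $\beta$ and $\pi$ have only the permitted side effects. Over
$[\Pi]$, an inner token $p$ leads from state $p$ to state $p$, and $*$ leads from
$\hi$ to $\lo$. No run starts in $\lo$ or ends in $\hi$.

\emph{The words.} Let $e=[\Pi]$, where $\Pi$ has three parts.
\begin{enumerate}
\item $\vis(*)$, then $\cpy(*,p)$ for all inner $p$, then $\clr(*)$.
\item $\vis(p)$ for all even inner $p$; $\cpy(p,q)$ for all distinct inner $p,q$ of
equal rank; and the block $\cpy(p,*)\,\vis(*)\,\cpy(*,q)\,\clr(*)$ for all inner
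$p,q$ with $f(p)>f(q)$.
\item $\cpy(p,*)$ for all inner $p$, then $\vis(*)$.
\end{enumerate}
Side effects never involve $*$, so a run that leaves an inner token for $*$ either
dies, ends in $\lo$, or comes back at a lower rank. Hence $e$ is safe. Moreover
$p\runF{e}q$ whenever $f(p)>f(q)$, $p\run{e}q$ for inner $p,q$ of equal rank, and
$p\runF{e}p$ for even inner $p$.

For an inner even class $X$, let $u_X=[\prod_{p\in X}\clr(p)]$. This word is safe,
and $p\run{u_X}p$ for all inner $p\notin X$. It has no run from $X$ to $X$, because
such a run could make no jump. Let $\CA$ complement $\mathcal B_n$ with $K$ states,
and consider
\[
 \big(e^Ku_{X_1}\cdots e^Ku_{X_{\ell(f)}}\big)^\omega ,
\]
where the $X_j$ are the inner even classes. The rank of a run cannot stabilize at
an even value, so $\mathcal B_n$ rejects this word. Lemma~\ref{lem:short}, applied
with one state from each $X_j$, gives at least $\ell(f)$ recurrent states. Each has
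a power of $e$ as a loop, so it satisfies (C2), and satisfies (C3) for inner
states. It satisfies (C1) by Lemma~\ref{lem:ins}, as in Lemma~\ref{lem:carry}.

\emph{Counting.} Suppose one state $c$ has these properties for two good rankings
$f$ and $f'$. If $\lo\ne\lo'$, take $s$ with $f(s)=1$. Then (C2) for $f$ and $f'$
gives $s\lp^F_c\lo\lp_c\lo'\lp_cs$, contrary to (C1). So $\lo=\lo'$, and
symmetrically $\hi=\hi'$. Now $f$ and $f'$ have the same odd states, namely the
inner $p$ for which $p\lp^F_cp$ fails. The rest of the proof of
Lemma~\ref{lem:unique} uses only (C1) and (C2), and gives $f=f'$. Therefore
$K\ge\sum_{f\text{ good}}\ell(f)$, which is $\Omega(N(n))$ by
Lemma~\ref{lem:good}.
\end{proof}

\section{Complementation of Generalized B\"uchi Automata}\label{sec:gen}

A \emph{transition-based generalized B\"uchi automaton} (tNGBW) of index $k$ has
sets $F_1,\dots,F_k$ of transitions, and a successful run must meet each of them
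infinitely often. For $k=1$ it is a tNBW. Rankings whose odd ranks are labelled by
indices go back to Kupferman and Vardi \cite{KV05}; for earlier bounds see
\cite{Yan08,SV12}. Writing $m(f)$ for the height of $f$, and summing over all
rankings of $S_n$, define
\[
 N(n,k)=2^n+\sum_f k^{m(f)}\max\{1,\wt(f)\}.
\]

\begin{thm}\label{thm:gen}
For all $n,k\ge1$, complementing a tNGBW with $n$ states and index $k$ into a tNBW
takes exactly $N(n,k)$ states in the worst case.
\end{thm}

\begin{proof}
A \emph{labelling} of a ranking is a map $\eta$ from its odd ranks to
$\{1,\dots,k\}$. We work with labelled rankings throughout.

For the upper bound, require of an $a$-step that both rankings have the same
labelling $\eta$, and that transitions within an odd rank $r$ avoid $F_{\eta(r)}$.
In Lemma~\ref{lem:rank}, if $G_{2j+1}$ is nonempty, then for some index $i$ it has
a vertex that starts no path in $G_{2j+1}$ containing an $F_i$-edge. Otherwise we
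could build a successful run. Put $\eta(2j+1)=i$, and obtain $G_{2j+2}$ by removing
all such vertices for this $i$. The rest of Section~\ref{sec:upper} is unchanged,
and gives $N(n,k)$ states.

For the lower bound, take the automaton on $S_n$, with all states initial, whose
letters specify a relation and the sets $F_i$ to which each of its pairs belongs.
Read $p\runF{w}q$ as saying that some run meets every $F_i$. Section~\ref{sec:loop}
and Lemma~\ref{lem:unique} then hold as written. Given $f$ and $\eta$, let $e$ and
$e_B$ be single letters with relations $P$ and $P_B$. Each of their pairs belongs
to every $F_i$, except that pairs within an odd rank $r$ are left out of
$F_{\eta(r)}$. The pairs of $\clr(T)$ belong to no $F_i$, and $d$ is empty. The
second condition of safety now says that runs within an odd rank $r$ avoid
$F_{\eta(r)}$.

The proofs of Lemmas~\ref{lem:carry} and \ref{lem:count} apply, with (C2) now
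immediate from the loop on $e$ or $e_B$. For each $\eta$ they give
$\max\{1,\wt(f)\}$ states carrying $f$. Suppose a state $c$ arises for both $\eta$
and $\eta'$, where $\eta(r)\ne\eta'(r)$, and let $f(p)=r$. One loop of $c$ has a
run from $p$ to $p$ meeting all sets but $F_{\eta(r)}$, and another has one meeting
all sets but $F_{\eta'(r)}$. So $p\lp^F_cp$, contrary to (C1). Finally
Lemma~\ref{lem:subsets} gives $2^n$ further states, with $e_0$ the identity
relation whose pairs belong to every $F_i$.
\end{proof}

\section{Summary}\label{sec:sum}

The table lists our bounds. Here $\lambda=\ln\varphi$ and
$E(n)=(n+1)!/\lambda^{n+2}$.

\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
\# & Complementation & Number of states & Asymptotically\\
\hline
1 & NBW $\to$ NBW & from $N(n)$ to $N(n)+|\R_n|$ & $E(n)/(\varphi+2)^3$\\
2 & NBW $\to$ tNBW & exactly $N(n)$ & $E(n)/(\varphi+2)^3$\\
3 & NBW $\to$ NBW, two letters & $\Theta(N(n))$ & $\Theta(E(n))$\\
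4 & tNBW $\to$ tNBW & exactly $N(n,1)$ & $E(n)/(\varphi+2)^2$\\
5 & tNGBW $\to$ tNBW & exactly $N(n,k)$ & --\\
\hline
\end{tabular}
\end{center}

Two questions remain. First, we have not determined $C(n)$ exactly. The
uncertainty is a fraction $O(1/n)$ of the total, and it is precisely the cost of
putting the acceptance condition of the complement on states. Second, we do not
know the leading constant over two letters, or the smallest alphabet over which
\eqref{eq:main} holds.

\begin{thebibliography}{FKV06}

\bibitem[B\"uc62]{Buc62} J.~R. B\"uchi. On a decision method in restricted second
order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, pages
1--11. Stanford University Press, 1962.

\bibitem[FKV06]{FKV06} E.~Friedgut, O.~Kupferman, and M.~Y. Vardi. B\"uchi
complementation made tighter. \emph{Int. J. Found. Comput. Sci.}, 17(4), 2006.

\bibitem[FS09]{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}.
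Cambridge University Press, 2009.

\bibitem[KV01]{KV01} O.~Kupferman and M.~Y. Vardi. Weak alternating automata are
not that weak. \emph{ACM Trans. Comput. Log.}, 2(3):408--429, 2001.

\bibitem[KV05]{KV05} O.~Kupferman and M.~Y. Vardi. From complementation to
certification. \emph{Theor. Comput. Sci.}, 345(1):83--100, 2005.

\bibitem[Mic88]{Mic88} M.~Michel. Complementation is more difficult with automata
on infinite words. Manuscript, CNET, Paris, 1988.

\bibitem[Saf88]{Saf88} S.~Safra. On the complexity of $\omega$-automata. In
\emph{FOCS}, pages 319--327, 1988.

\bibitem[Sch09]{Sch09} S.~Schewe. B\"uchi complementation made tight. In
\emph{STACS}, pages 661--672, 2009. arXiv:0902.2152.

\bibitem[SS78]{SS78} W.~J. Sakoda and M.~Sipser. Nondeterminism and the size of two
way finite automata. In \emph{STOC}, pages 275--286, 1978.

\bibitem[SV12]{SV12} S.~Schewe and T.~Varghese. Tight bounds for the
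determinisation and complementation of generalised B\"uchi automata. In
\emph{ATVA}, 2012.

\bibitem[SV14]{SV14} S.~Schewe and T.~Varghese. Tight bounds for complementing
parity automata. In \emph{MFCS}, 2014. arXiv:1406.1090.

\bibitem[Yan08]{Yan08} Q.~Yan. Lower bounds for complementation of
$\omega$-automata via the full automata technique. \emph{Log. Methods Comput.
Sci.}, 4(1), 2008. arXiv:0802.1226.

\end{thebibliography}

\appendix

\section{Numerical Analysis of $N(n)$}

We use exponential generating functions in a variable $\xi$. Put $Y=\eu^\xi$ for
an arbitrary set, $U=Y-1$ for a nonempty set, and $H=UY$. A ranking of height $m$
is a sequence of $m$ nonempty and $m+1$ arbitrary sets, so these rankings are
counted by $YH^m$.

We have $H=1$ iff $\eu^\xi\in\{\varphi,-1/\varphi\}$. The only solution with
$|\xi|<\pi$ is $\lambda=\ln\varphi$, and $H'(\lambda)=2\varphi^2-\varphi=\varphi+2$.
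The zeros of $2-Y$ have modulus at least $\ln2>\lambda$. We use the standard
estimate for meromorphic functions \cite[Chapter IV]{FS09}: if $\lambda$ is the
only pole of $\Phi$ in a disc about $0$ of radius greater than $\lambda$, and
$\Phi(\xi)\sim A(\lambda-\xi)^{-j}$ at $\lambda$, then the coefficient of $\xi^\nu$
in $\Phi$ is
\begin{equation}\label{eq:pole}
 \big(1+O(1/\nu)\big)\,A\binom{\nu+j-1}{j-1}\lambda^{-\nu-j}.
\end{equation}
For example, $\tight(n)$ is counted by $H/(1-H)$, so
$\tight(n)=\Theta(n!/\lambda^n)$.

\begin{lem}
$N(n)=(1+O(1/n))E(n)/(\varphi+2)^3$, $\ |\R_n|=\Theta(n!/\lambda^n)$, and
$N(n,1)=(1+O(1/n))E(n)/(\varphi+2)^2$.
\end{lem}

\begin{proof}
For the first two claims, let $\xi$ mark the $n-1$ states other than $s_f$. At
height $m$ there are $m+1$ choices for the rank of $s_f$. So $\R_n$ is counted by
$\sum_{m\ge1}(m+1)YH^m$, which has a double pole at $\lambda$.

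The sum $\sum_f\wt(f)$ counts pairs $\langle f,O\rangle$ with $O$ a nonempty subset
of an even class. There are $m$ choices for the rank of $O$. Splitting $O$ off its
class contributes a factor $Y$ if $s_f\in O$, and otherwise a factor $(m+1)U$,
which includes the choice of the rank of $s_f$. Rankings of weight $0$ are counted
by $\sum_{m\ge1}YU^m=H/(2-Y)$. Summing $mYH^m(Y+(m+1)U)$ over $m\ge1$, we get
\[
 \sum_{n\ge1}N(n)\frac{\xi^{n-1}}{(n-1)!}
 =2Y^2+\frac{H}{2-Y}+\frac{Y^2H}{(1-H)^2}+\frac{2H^2}{(1-H)^3}.
\]
Apply \eqref{eq:pole} with $\nu=n-1$, $j=3$ and $A=2/(\varphi+2)^3$. In the same
way,
\[
 \sum_{n\ge0}N(n,k)\frac{\xi^n}{n!}=Y^2+\frac{kH}{1-kU}+\frac{kH^2}{(1-kH)^2},
\]
and for $k=1$ we apply \eqref{eq:pole} with $\nu=n$, $j=2$ and
$A=1/(\varphi+2)^2$.
\end{proof}

\begin{lem}\label{lem:good}
In the proof of Theorem~\ref{thm:binary},
$\sum_{f\text{ good}}\ell(f)=\Omega(N(n))$.
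\end{lem}

\begin{proof}
There are $J(J-1)=\Omega(n^2)$ choices of $\lo$ and $\hi$. Fix one, put $\nu=n-2$,
and let $\mathcal G$ be the set of rankings in which $\lo$ alone has rank $0$ and
$\hi$ alone has the top rank. With $\xi$ marking the inner states, $|\mathcal G|$
is counted by $U/(1-H)$, and $\sum_{f\in\mathcal G}\ell(f)$ by $U^3/(1-H)^2$. By
\eqref{eq:pole}, $|\mathcal G|=\Theta(\nu!/\lambda^\nu)$ and the mean of $\ell$ on
$\mathcal G$ is $\Theta(\nu)$. Since $\ell\le\nu$, there is a constant
$\varepsilon>0$ such that at least $\varepsilon|\mathcal G|$ of these rankings have
$\ell(f)\ge\varepsilon\nu$.

The set of $f\in\mathcal G$ with a given value $\ell(f)=\ell$ is invariant under
permutations of the inner states. So the proportion of them in which $x,y,z,s_f$
lie in four different even classes with $f(x)>f(y)$ is at least
$\ell(\ell-1)(\ell-2)(\ell-3)/(2\nu^4)$. For $\ell\ge\varepsilon\nu$ and large $n$,
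this is bounded below by a positive constant, and all such rankings are good. The
sum is therefore $\Omega(n^2\cdot\nu\cdot\nu!/\lambda^\nu)=\Omega(N(n))$.
\end{proof}

\end{document}
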